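\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\T{{\cal T}}
\def\H{{\cal H}}
\def\E{{\cal E}}
\def\Sg{{\Sigma}}
\def\Sp{{\rm Sp}}
\def\hb{\vrule height0.18cm width0.14cm $\,$}
\numberwithin{equation}{section}

\title{Counting elliptic closed characteristics on compact star-shaped hypersurfaces in $\R^{2n}$ by averaging their indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We give a short proof of the theorem of Duan, Liu and Ren that a compact non-degenerate star-shaped $C^3$ hypersurface in $\R^{2n}$ with only elliptic closed characteristics carries $n$ or infinitely many of them. The sum of $\max\{x-\mu,0\}$ over the Conley-Zehnder indices $\mu$ of all closed characteristics is the same as for an ellipsoid, and each prime closed characteristic contributes exactly $-1/2$ to the coefficient of $x$ in its asymptotic expansion. No index jump or index recurrence theorem is needed.}
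\end{abstract}

{\bf Key words}: Closed characteristic, star-shaped hypersurface, elliptic, Conley-Zehnder index, equidistribution.

{\bf 2020 Mathematics Subject Classification}: 37J46, 53D40, 58E05.

\section{Introduction and main results}

Write $\H_{st}(2n)$ for the set of compact $C^3$ hypersurfaces in $\R^{2n}$ which are strictly star-shaped about the origin. For $\Sg\in\H_{st}(2n)$, let $N_\Sg$ be the outward normal field with $N_\Sg(y)\cdot y=1$, and let $J$ be the standard complex structure of $\R^{2n}=\C^n$. A {\it closed characteristic} on $\Sg$ is a pair $(\tau,y)$ with $\tau>0$ and $y:\R\to\Sg$ solving
\begin{equation}\label{1.1}
\dot y=JN_\Sg(y),\qquad y(\tau)=y(0).
\end{equation}
We identify solutions that differ by a time shift, and abbreviate $(m\tau,y)$ to $y^m$. Every closed characteristic is an iterate $y^m$ of a unique {\it prime} one, for which $\tau$ is the least period. The set $\T(\Sg)$ of prime closed characteristics is thus the set of geometrically distinct ones. A closed characteristic is {\it elliptic} when its Floquet multipliers have modulus one. The hypersurface is {\it non-degenerate} when the multiplier $1$ has algebraic multiplicity exactly $2$ for every closed characteristic, iterates included.

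An ellipsoid carries either $n$ or infinitely many prime closed characteristics, and the same is expected in general.

\medskip

{\bf Conjecture 1.1.} (cf. \cite{WHL}, \cite{DLR}) {\it Every $\Sg\in\H_{st}(2n)$ satisfies $^\#\T(\Sg)\in\{n,+\infty\}$.}

\medskip

In \cite{Rab} of 1978, P. Rabinowitz showed that $\T(\Sg)$ is never empty. In \cite{HWZ} of 1998, H. Hofer, K. Wysocki and E. Zehnder established the conjecture for strictly convex hypersurfaces in $\R^4$, and convexity was later removed in \cite{CGHHL}. In \cite{LoZ} of 2002, Y. Long and C. Zhu introduced the common index jump theorem and obtained $^\#\T(\Sg)\ge n$ for non-degenerate strictly convex $\Sg$. Very recently E. \c Cineli, V. Ginzburg and B. G\"urel \cite{CGG} settled the smooth, non-degenerate, dynamically convex case in $\R^6$. This paper is about the following result of H. Duan, H. Liu and W. Ren \cite{DLR} of 2022.

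\medskip

{\bf Theorem 1.2.} {\it Let $\Sg\in\H_{st}(2n)$ be non-degenerate, and suppose that every closed characteristic on $\Sg$ is elliptic. Then $^\#\T(\Sg)=n$ or $^\#\T(\Sg)=+\infty$.}

\medskip

The proof in \cite{DLR} combines the mean index identities of \cite{Vit} and \cite{LLW}, a separate homological argument against zero mean index, the Morse inequalities, Long's normal forms, and the enhanced common index jump theorem of \cite{DLW}.

In \cite{AM2} of 2024, M. Abreu and L. Macarini treated smooth {\it lacunary} contact forms, whose closed orbits all have indices of one parity. They also pointed out the shortest route to $^\#\T(\Sg)=n$ for smooth $\Sg$ that we know of in the literature. It has three steps. Equivariant symplectic homology determines the number of closed characteristics of each index. Then B. G\"urel's Theorem 1.5 in \cite{Gur}, which rests on Minkowski's approximation theorem, gives $^\#\T(\Sg)\le n$. Finally \cite{GuK} or \cite{AM1}, which rest on the common index jump theorem, give $^\#\T(\Sg)\ge n$. In \cite{AM3} of 2026, Abreu and Macarini went on to express the number of prime orbits of a lacunary form through the deviation of the Betti numbers from their average, again by index recurrence.

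We keep the first step and replace the other two by the summation of an arithmetic progression. Let $\mu$ be the Conley-Zehnder index and $\hat\mu$ the mean index. For a prime elliptic $y$ with $\hat\mu(y)>0$, the error $\mu(y^m)-m\hat\mu(y)$ is bounded and has average zero, so that
$$ \sum_{m\ge1}\max\{x-\mu(y^m),0\}=\frac{x^2}{2\hat\mu(y)}-\frac x2+o(x),\qquad x\to+\infty. $$
The linear term does not depend on $y$. Hence the list of all indices on $\Sg$ determines $^\#\T(\Sg)$ when this number is finite, and the list is that of an ellipsoid. A few more lines with the same expansion give the following complement, which for smooth $\Sg$ is contained in \cite{Gur} and \cite{AM2}.

\medskip

{\bf Theorem 1.3.} {\it Under the hypotheses of Theorem 1.2, the case $^\#\T(\Sg)=+\infty$ does not occur.}

\medskip

Apart from textbook facts, we quote only the general properties of equivariant symplectic homology listed in Theorem 2.1, the density of non-degenerate hypersurfaces, and the equidistribution of the multiples of one irrational number. The comparison with an ellipsoid in Section 2 is well known for smooth $\Sg$ (cf. \cite{Gut}, \cite{Gur}). We prove it by the standard sandwich argument, which also covers $C^3$ hypersurfaces. Comparing the quadratic terms of the expansion above recovers the mean index identity of \cite{Vit}. The linear term has a classical analogue in Fraenkel's identity for partitions of $\Z$ into arithmetic progressions \cite{Fra}, and equidistribution has been applied to coverings by Beatty sequences in \cite{Heg}. We are not aware of an earlier use of this term to count closed characteristics.

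For $a\in\R$ we write $[a]$ for the integer part, $\{a\}=a-[a]$ and $a_+=\max\{a,0\}$. The set of positive integers is $\N$, and homology has coefficients in $\Q$. For $n=1$ the hypersurface is itself the only prime closed characteristic, so we assume $n\ge2$.

\section{Morse-type numbers of compact star-shaped hypersurfaces in $\R^{2n}$}

Let $H$ be the positively $2$-homogeneous function with $H|_\Sg=\frac12$. Then (\ref{1.1}) reads $\dot y=JH'(y)$. This is the Reeb flow of the form $\frac12Jz\cdot dz$ on $\Sg$, run at half speed, and the {\it action} of $(\tau,y)$ is $\tau/2$. By homogeneity, the linearized flow along $y$ carries $y(0),\dot y(0)$ to $y(t),\dot y(t)$. It therefore preserves their symplectic complement $\xi$, which is the contact hyperplane. Trivializing $\xi$ over a disc in $\Sg$ bounded by $y$ and rescaling time, we get a path
$$ \Phi_y:[0,1]\to\Sp(2n-2),\qquad \Phi_y(0)=I. $$
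The Floquet multipliers of $y$ are $1,1$ and the eigenvalues of $\Phi_y(1)$. If $\Sg$ is non-degenerate, none of these eigenvalues is a root of unity, and $\mu(y)$ denotes the Conley-Zehnder index of $\Phi_y$. For prime $y$, the iterate $y^m$ is {\it good} if $\mu(y^m)-\mu(y)$ is even.

For non-degenerate $\Sg$, $p\in\Z$ and $L>0$, let $M_p(\Sg,L)$ be the number of closed characteristics, prime or not, with index $p$ and action at most $L$. Put
$$ M_p(\Sg)=\sup_{L>0}M_p(\Sg,L)\in\{0,1,2,\ldots,+\infty\}. $$
We write $\Sg<\Sg'$ if $\Sg$ lies in the open region enclosed by $\Sg'$. The filtered positive $S^1$-equivariant symplectic homology of the domain bounded by $\Sg$ has the following properties.

\medskip

{\bf Theorem 2.1.} (cf. Section 2 of \cite{GuU}, namely Lemma 2.1, diagram (2.1) and Lemma 2.5 in the arXiv version, and also \cite{Gut}, \cite{GuH}) {\it To each non-degenerate $\Sg\in\H_{st}(2n)$ of class $C^\infty$ are associated $\Q$-vector spaces $CH_p^L(\Sg)$, for $p\in\Z$ and $L>0$, and linear maps $\imath_{L,L'}:CH^L_p(\Sg)\to CH_p^{L'}(\Sg)$, for $L\le L'$, such that:

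(i) The good closed characteristics, graded by $\mu$, form a basis of a chain complex in which those of action at most $L$ span a subcomplex $C^L$. One has $CH_p^L(\Sg)\cong H_p(C^L)$, and $\imath_{L,L'}$ has the same rank as the map $H_p(C^L)\to H_p(C^{L'})$ induced by inclusion.

(ii) For $\Sg<\Sg'$ there are transfer maps $CH_p^L(\Sg')\to CH_p^L(\Sg)$, and a composition of transfer maps is the transfer map.

(iii) There are isomorphisms $CH_p^L(r\Sg)\cong CH_p^{L/r^2}(\Sg)$ for $r>0$. For $r<s$ they identify the transfer map $CH_p^L(s\Sg)\to CH_p^L(r\Sg)$ with $\imath_{L/s^2,L/r^2}$.}

\medskip

To apply this to $C^3$ hypersurfaces we use the usual persistence of non-degenerate orbits.

\medskip

{\bf Lemma 2.2.} {\it A non-degenerate $\Sg\in\H_{st}(2n)$ has finitely many closed characteristics of action at most $L$, for each $L>0$. If $L$ is not the action of one of them, then every non-degenerate $\tilde\Sg$ sufficiently $C^2$-close to $\Sg$ satisfies $M_p(\tilde\Sg,L)=M_p(\Sg,L)$ for all $p\in\Z$.}

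\medskip

{\bf Proof.} Radial projection turns (\ref{1.1}) into the flow of the nowhere vanishing vector field $JH'(u)-(JH'(u)\cdot u)u$ on the unit sphere. Hypersurfaces that are $C^2$-close give $C^1$-close vector fields. In particular, periods are bounded away from zero uniformly near $\Sg$. So if $\Sg_i\to\Sg$ in $C^2$, any sequence of closed characteristics on $\Sg_i$ with actions at most $L$ has a subsequence converging to a closed characteristic on $\Sg$.

By the implicit function theorem, each closed characteristic $(\tau,y)$ on $\Sg$ is isolated and has a unique continuation $(\tilde\tau,\tilde y)$ to nearby $\tilde\Sg$. The index is unchanged, since $\Phi_{\tilde y}$ is close to $\Phi_y$. The compactness just noted now gives finiteness, on taking $\Sg_i=\Sg$. It also shows that every closed characteristic of action at most $L$ on a nearby $\tilde\Sg$ continues one of action at most $L$ on $\Sg$. If $L$ is not an action on $\Sg$, all these continuations have action less than $L$. \hfill\hb

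\medskip

{\bf Proposition 2.3.} {\it Let $\Sg,\Sg'\in\H_{st}(2n)$ be non-degenerate, and suppose that all closed characteristics on $\Sg$ have indices of the same parity. Then $M_p(\Sg)\le M_p(\Sg')$ for all $p\in\Z$.}

\medskip

{\bf Proof.} Fix $c>1$ with $c^{-1}\Sg<\Sg'<c\Sg$. Take any $L>0$ such that none of $L$, $c^2L$, $c^4L$ is an action on $\Sg$ or $\Sg'$. This excludes only countably many values, so it is enough to prove
\begin{equation}\label{2.1}
M_p(\Sg,L)\le M_p(\Sg',c^2L).
\end{equation}
Smooth non-degenerate hypersurfaces are $C^2$-dense in $\H_{st}(2n)$ (cf. the appendix of \cite{ABW}). By Lemma 2.2 we may replace $\Sg$ and $\Sg'$ by such hypersurfaces while keeping both sides of (\ref{2.1}), the relations $c^{-1}\Sg<\Sg'<c\Sg$, and the common parity of the indices on $\Sg$ up to action $c^4L$.

All closed characteristics on $\Sg$ of action at most $c^4L$ are then good, and the differential of $C^{c^4L}$ vanishes by parity. By (i) of Theorem 2.1, the map $\imath_{L,c^4L}$ for $\Sg$ has rank $M_p(\Sg,L)$ in degree $p$. By (ii) and (iii), this map is the composition
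$$ CH_p^{c^2L}(c\Sg)\longrightarrow CH_p^{c^2L}(\Sg')\longrightarrow CH_p^{c^2L}(c^{-1}\Sg). $$
The middle space has dimension at most $M_p(\Sg',c^2L)$ by (i), which proves (\ref{2.1}). \hfill\hb

\section{The indices of the iterates of an elliptic closed characteristic}

In this section $y$ is a prime elliptic closed characteristic on a non-degenerate hypersurface. Recall from \cite{SaZ} and \cite{Lon} that the Conley-Zehnder index is invariant under conjugation, and under homotopies of paths from $I$ whose end matrices do not have the eigenvalue $1$. It is additive under direct sums, and equals $2[\theta]+1$ for the rotation $t\mapsto e^{2\pi\sqrt{-1}\theta t}$ with $\theta\notin\Z$. Also $\mu(y^m)$ is the index of $t\mapsto\Phi_y(t)^m$. The next formula is a known special case of Long's iteration formula \cite{Lon}, and we include its proof.

\medskip

{\bf Lemma 3.1.} {\it There are irrational numbers $\theta_1,\ldots,\theta_{n-1}$ such that}
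\begin{equation}\label{3.1}
\mu(y^m)=\sum_{j=1}^{n-1}\bigl(2[m\theta_j]+1\bigr),\qquad\forall\ m\in\N.
\end{equation}

{\bf Proof.} Write the Jordan decomposition $\Phi_y(1)=Se^B$, where $S$ is a semisimple symplectic matrix and $B$ is a nilpotent Hamiltonian matrix commuting with $S$. The homotopy $\Phi_y(t)e^{-stB}$, $0\le s\le1$, keeps the spectrum of the end matrix fixed, so it changes none of the indices $\mu(y^m)$. We may thus assume $\Phi_y(1)=S$.

By ellipticity, $S$ generates a relatively compact group. After a symplectic conjugation it is therefore unitary and diagonal, with entries $e^{2\pi\sqrt{-1}\theta_j}$. The $\theta_j$ are irrational by non-degeneracy. A full turn of the first coordinate generates $\pi_1(\Sp(2n-2))$. So after adding an integer to $\theta_1$, the path is homotopic with fixed end points to $t\mapsto{\rm diag}(e^{2\pi\sqrt{-1}\theta_jt})$, and (\ref{3.1}) follows. \hfill\hb

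\medskip

With the mean index $\hat\mu(y)=2\sum_j\theta_j$, formula (\ref{3.1}) becomes
$$ \mu(y^m)=m\hat\mu(y)+\epsilon_m,\qquad \epsilon_m=\sum_{j=1}^{n-1}\bigl(1-2\{m\theta_j\}\bigr). $$
For irrational $\theta$ the numbers $\{m\theta\}$ are equidistributed in $[0,1]$ (cf. \cite{Wey}), so their averages tend to $\frac12$. Applying this to each $\theta_j$ separately, we get
\begin{equation}\label{3.2}
|\epsilon_m|<n,\qquad \sum_{m=1}^K\epsilon_m=o(K)\quad{\rm as}\ K\to\infty.
\end{equation}

{\bf Lemma 3.2.} {\it If $\hat\mu(y)>0$, then as $x\to+\infty$,}
\begin{equation}\label{3.3}
F_y(x):=\sum_{m\ge1}\bigl(x-\mu(y^m)\bigr)_+=\frac{x^2}{2\hat\mu(y)}-\frac x2+o(x).
\end{equation}

{\bf Proof.} Put $\Delta=\hat\mu(y)$ and write $x=K\Delta+r$ with $K\in\N$ and $0\le r<\Delta$. If $|x-m\Delta|\ge n$, then $x-\mu(y^m)$ has the same sign as $x-m\Delta$. There are at most $2n/\Delta+1$ other values of $m$, and each of them has $|x-\mu(y^m)|<2n$. Hence
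$$ F_y(x)=\sum_{m=1}^K(x-m\Delta-\epsilon_m)+O(1)
=\frac{x^2}{2\Delta}-\frac x2+\frac{r(\Delta-r)}{2\Delta}-\sum_{m=1}^K\epsilon_m+O(1). $$
The third term is bounded, and the last sum is $o(x)$ by (\ref{3.2}). \hfill\hb

\section{Proofs of Theorems 1.2 and 1.3}

Let $\Sg$ satisfy the hypotheses of Theorem 1.2. Choose $a_1,\ldots,a_n>0$ with $a_k/a_l\notin\Q$ for $k\ne l$, and let
$$ \E=\Bigl\{z\in\C^n\ \Big|\ \sum_{k=1}^n\pi|z_k|^2/a_k=1\Bigr\}. $$
The flow on $\E$ is linear. Its prime closed characteristics are the $n$ circles $e_1,\ldots,e_n$ in the complex coordinate axes, and the multipliers of $e_k$ are $e^{\pm2\pi\sqrt{-1}a_k/a_l}$. So $\E$ satisfies the hypotheses of Theorem 1.2 as well. Its indices are (cf. \cite{GuH})
\begin{equation}\label{4.1}
\mu(e_k^m)=n-1+2\sum_{l=1}^n\Bigl[\frac{ma_k}{a_l}\Bigr],\qquad{\rm whence}\quad
\hat\mu(e_k)>0,\quad\sum_{k=1}^n\frac1{\hat\mu(e_k)}=\frac12.
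\end{equation}

{\bf Claim.} {\it Every $y\in\T(\Sg)$ has $\hat\mu(y)>0$, and as $x\to+\infty$,}
\begin{equation}\label{4.2}
\sum_{y\in\T(\Sg)}F_y(x)=\frac{x^2}4-\frac n2\,x+o(x).
\end{equation}

By (\ref{3.1}), all indices on $\Sg$ and on $\E$ have the parity of $n-1$. Proposition 2.3, applied in both directions, gives $M_p(\Sg)=M_p(\E)$ for all $p\in\Z$. By (\ref{4.1}), only finitely many closed characteristics on $\E$ have index below any given bound, so the same holds on $\Sg$. Thus $\mu(y^m)\to+\infty$ for each $y\in\T(\Sg)$, and $\hat\mu(y)>0$ because $\epsilon_m$ is bounded. Moreover
$$ \sum_{y\in\T(\Sg)}F_y(x)=\sum_{p\in\Z}M_p(\Sg)(x-p)_+=\sum_{p\in\Z}M_p(\E)(x-p)_+=\sum_{k=1}^nF_{e_k}(x). $$
Lemma 3.2 and (\ref{4.1}) now give (\ref{4.2}), and the Claim is proved.

\medskip

{\bf Proof of Theorem 1.2.} Suppose that $q={}^\#\T(\Sg)$ is finite. Summing (\ref{3.3}) over $\T(\Sg)$ and using (\ref{4.2}), we obtain
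$$ \frac{x^2}2\sum_{y\in\T(\Sg)}\frac1{\hat\mu(y)}-\frac q2\,x=\frac{x^2}4-\frac n2\,x+o(x). $$
The coefficients of $x^2$ must agree, and then so must those of $x$. Hence $q=n$. \hfill\hb

\medskip

{\bf Proof of Theorem 1.3.} Since $F_y\ge0$, applying (\ref{3.3}) to finite subsets of $\T(\Sg)$ and comparing with (\ref{4.2}) gives $\sum_{y\in\T(\Sg)}1/\hat\mu(y)\le\frac12$. For $x>0$, the bound $|\epsilon_m|<n$ gives
$$ F_y(x)\le\int_0^\infty\bigl(x+n-t\hat\mu(y)\bigr)_+\,dt=\frac{(x+n)^2}{2\hat\mu(y)}. $$
So the functions $G_y(x)=\frac{(x+n)^2}{2\hat\mu(y)}-F_y(x)$ are non-negative, and by (\ref{4.2}),
$$ \sum_{y\in\T(\Sg)}G_y(x)\le\frac{(x+n)^2}4-\sum_{y\in\T(\Sg)}F_y(x)=nx+o(x). $$
By (\ref{3.3}), each quotient $G_y(x)/x$ tends to $n/\hat\mu(y)+\frac12>\frac12$. Therefore every finite subset of $\T(\Sg)$ has fewer than $2n$ elements, and $\T(\Sg)$ is finite. \hfill\hb

\medskip

{\bf Remark 4.1.} Ellipticity entered only through the common parity of the indices and through (\ref{3.2}). For any prime $y$ on a non-degenerate hypersurface, Long's formula (Chapter 8 of \cite{Lon}) reads $\mu(y^m)=ma+\sum_{j=1}^r(2[m\theta_j]+1)$ with $a\in\Z$, $0\le r\le n-1$ and irrational $\theta_j$, so (\ref{3.2}) still holds. The same proofs therefore give $^\#\T(\Sg)=n$ for every non-degenerate lacunary $\Sg\in\H_{st}(2n)$. For smooth $\Sg$ this is the case of the sphere in \cite{AM2}.

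\begin{thebibliography}{CGHHL}
\bibitem[ABW]{ABW} P. Albers, B. Bramham and C. Wendl, On nonseparating contact hypersurfaces in symplectic 4-manifolds. {\it Algebr. Geom. Topol.} 10 (2010), 697-737.
\bibitem[AM1]{AM1} M. Abreu and L. Macarini, Multiplicity of periodic orbits for dynamically convex contact forms. {\it J. Fixed Point Theory Appl.} 19 (2017), 175-204.
\bibitem[AM2]{AM2} M. Abreu and L. Macarini, Periodic orbits of non-degenerate lacunary contact forms on prequantization bundles. arXiv:2406.08462.
\bibitem[AM3]{AM3} M. Abreu and L. Macarini, Multiplicity of closed Reeb orbits on contact manifolds with periodic equivariant symplectic homology. arXiv:2607.01219.
\bibitem[CGG]{CGG} E. \c Cineli, V. Ginzburg and B. G\"urel, On the Hofer-Zehnder conjecture for Reeb flows without symmetry. arXiv:2611.17542.
\bibitem[CGHHL]{CGHHL} D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings and H. Liu, Proof of Hofer-Wysocki-Zehnder's two or infinity conjecture. arXiv:2310.07636.
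\bibitem[DLR]{DLR} H. Duan, H. Liu and W. Ren, A dichotomy result for closed characteristics on compact star-shaped hypersurfaces in $\R^{2n}$. arXiv preprint, May 2022.
\bibitem[DLW]{DLW} H. Duan, Y. Long and W. Wang, The enhanced common index jump theorem for symplectic paths and non-hyperbolic closed geodesics on Finsler manifolds. {\it Calc. Var. and PDEs.} 55 (2016), Art. 145.
\bibitem[Fra]{Fra} A. S. Fraenkel, A characterization of exactly covering congruences. {\it Discrete Math.} 4 (1973), 359-366.
\bibitem[GuH]{GuH} J. Gutt and M. Hutchings, Symplectic capacities from positive $S^1$-equivariant symplectic homology. {\it Algebr. Geom. Topol.} 18 (2018), 3537-3600.
\bibitem[GuK]{GuK} J. Gutt and J. Kang, On the minimal number of periodic orbits on some hypersurfaces in $\R^{2n}$. {\it Ann. Inst. Fourier} 66 (2016), 2485-2505.
\bibitem[G\"ur]{Gur} B. G\"urel, Perfect Reeb flows and action-index relations. {\it Geom. Dedicata} 174 (2015), 105-120.
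\bibitem[Gut]{Gut} J. Gutt, The positive equivariant symplectic homology as an invariant for some contact manifolds. {\it J. Symplectic Geom.} 15 (2017), 1019-1069.
\bibitem[GuU]{GuU} J. Gutt and M. Usher, Symplectically knotted codimension-zero embeddings of domains in $\R^4$. {\it Duke Math. J.} 168 (2019), 2299-2363. arXiv:1708.01574.
\bibitem[Heg]{Heg} P. Hegarty, On $m$-covering families of Beatty sequences with irrational moduli. {\it J. Number Theory} 132 (2012), 2277-2296.
\bibitem[HWZ]{HWZ} H. Hofer, K. Wysocki and E. Zehnder, The dynamics on three-dimensional strictly convex energy surfaces. {\it Ann. Math.} 148 (1998), 197-289.
\bibitem[LLW]{LLW} H. Liu, Y. Long and W. Wang, Resonance identities for closed characteristics on compact star-shaped hypersurfaces in $\R^{2n}$. {\it J. Funct. Anal.} 266 (2014), 5598-5638.
\bibitem[Lon]{Lon} Y. Long, Index Theory for Symplectic Paths with Applications. Progress in Math. 207, Birkh\"auser, 2002.
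\bibitem[LoZ]{LoZ} Y. Long and C. Zhu, Closed characteristics on compact convex hypersurfaces in $\R^{2n}$. {\it Ann. Math.} 155 (2002), 317-368.
\bibitem[Rab]{Rab} P. Rabinowitz, Periodic solutions of Hamiltonian systems. {\it Comm. Pure Appl. Math.} 31 (1978), 157-184.
\bibitem[SaZ]{SaZ} D. Salamon and E. Zehnder, Morse theory for periodic solutions of Hamiltonian systems and the Maslov index. {\it Comm. Pure Appl. Math.} 45 (1992), 1303-1360.
\bibitem[Vit]{Vit} C. Viterbo, Equivariant Morse theory for starshaped Hamiltonian systems. {\it Trans. Amer. Math. Soc.} 311 (1989), 621-655.
\bibitem[Wey]{Wey} H. Weyl, \"Uber die Gleichverteilung von Zahlen mod. Eins. {\it Math. Ann.} 77 (1916), 313-352.
\bibitem[WHL]{WHL} W. Wang, X. Hu and Y. Long, Resonance identity, stability and multiplicity of closed characteristics on compact convex hypersurfaces. {\it Duke Math. J.} 139 (2007), 411-462.
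\end{thebibliography}

\end{document}
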